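# Zero-free Bergman kernels of complex ellipsoids in dimension 2

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 32A25, 32A07, 30C45.*

## 1. Introduction

The Bergman kernel of a ball has no zeros, while that of an annulus has. Lu [14] asked for which bounded domains the kernel is zero-free, since this makes Bergman's representative coordinates globally holomorphic. Such domains are now called *Lu Qi-Keng domains*. Among pseudoconvex domains zeros are the rule [5], and convexity does not prevent them from dimension 3 on, see [7], [2], [10]. The question is open even for the complex ellipsoids $\{\sum|z_j|^{2/p_j}<1\}$. To characterize the exponents for which their kernel is zero-free is Problem 6 of Boas's survey [6].

The first nontrivial case is that of the domains
$$E_{p,q}:=\{z\in\mathbb C^2:|z_1|^{2/p}+|z_2|^{2/q}<1\},\qquad p,q>0,$$
which are convex precisely if $p,q\le2$. Here the known results rest mainly on summing the kernel in closed form. For $q=1$ there are no zeros, by formulas of Bergman [4] and D'Angelo [9]. For $q=2$, Boas, Fu and Straube [7] found zeros when $p>2$, and showed that the kernel of $E_{2,2}$ vanishes only on the boundary. See [3] for a summary of this family, [15] for $p=q=1/2$, and [13] for a discussion of even integer exponents $2/p$, $2/q$. For general $p,q$ no closed form is available. We prove:

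*The Bergman kernel of $E_{p,q}$ is zero-free for all $p,q\in[1,2]$. It has zeros whenever $p,q\ge2$ and $(p,q)\ne(2,2)$. In particular, for $0<r\le2$ the $\ell^r$-ball in $\mathbb C^2$ is a Lu Qi-Keng domain if and only if it is convex.*

This settles the two-dimensional problem for equal exponents $r\le 2$, and for the whole square of parameters between the Euclidean ball and the $\ell^1$-ball. It falls short of the full problem of Boas: we prove nothing for $\min(p,q)<1$ or for $\min(p,q)<2<\max(p,q)$.

The first assertion is the substantial one. Its difficulty is that the kernel has a boundary zero at the corner $(2,2)$ of the square, so estimates that lose a constant cannot suffice. We write the kernel as a bilinear pairing of derivatives of the two elementary functions $1/(u^p-s)$ and $1/(u^q-t)$. After a Cayley transform this pairing is a Hadamard product, and the convolution theory that grew out of the Pólya–Schoenberg conjecture [18] applies.

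Section 2 collects the necessary formulas. In Section 3 we transfer a theorem of Ruscheweyh to Laplace transforms. Its two hypotheses are checked in Sections 4 and 5. The second one can fail when $s$ is close to the positive axis, and Section 6 supplies a direct estimate for the region that is left over. The results are assembled in Section 7.

## 2. Preliminaries

Throughout, $p,q\ge1$, powers and arguments are principal values, and $H$ is the open right half-plane. The monomials form an orthogonal basis of the Bergman space of $E_{p,q}$, and their norms are Dirichlet integrals. This gives
$$K(z,w)=\frac{F(z_1\bar w_1,z_2\bar w_2)}{\pi^2pq},\qquad F(s,t):=\sum_{j,l\ge1}\frac{\Gamma(pj+ql+1)}{\Gamma(pj)\Gamma(ql)}\,s^{j-1}t^{l-1}.$$
For $z,w\in E_{p,q}$ the point $(s,t)=(z_1\bar w_1,z_2\bar w_2)$ runs exactly through
$$\Omega:=\{(s,t)\in\mathbb C^2:|s|^{1/p}+|t|^{1/q}<1\}.$$
We therefore have to study the zeros of $F$ in $\Omega$.

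Put
$$e_{p,s}(x):=\sum_{j\ge1}\frac{s^{j-1}x^{pj-1}}{\Gamma(pj)},\qquad X_{p,s}(u):=\frac1{u^p-s}.$$
From $y^a\le\Gamma(a+1)e^y$ for $a,y\ge0$ we get $e_{p,s}(x)=O(x^{p-1}e^{cx})$ on $(0,\infty)$ for every $c>|s|^{1/p}$. Termwise integration shows that $X_{p,s}$ is the Laplace transform of $e_{p,s}$ on $\operatorname{Re}u>|s|^{1/p}$, and that
$$F(s,t)=\int_0^\infty e^{-x}x^2\,e_{p,s}(x)\,e_{q,t}(x)\,dx\qquad\text{on }\Omega. \tag{2.1}$$
Representations of this kind by Mittag-Leffler functions go back to Bonami and Lohoué [8].

For $X=X_{p,s}$ we use the abbreviations
$$k:=p-1,\quad\lambda:=\frac{p^2-1}3,\quad \xi:=su^{-p},\quad W:=p\,\frac{1+\xi}{1-\xi},\quad U:=1+W=\frac{p+1+k\xi}{1-\xi}.$$
Direct differentiation gives
$$-X'=\frac{p\,u^{-p-1}}{(1-\xi)^2},\qquad -\frac{X''}{X'}=\frac Uu,\qquad -\frac{X'''}{X''}=\frac3{2u}\Big(U-\frac\lambda U\Big), \tag{2.2}$$
and hence
$$-X'''=\frac{p\,u^{-p-3}\,Q(\xi)}{(1-\xi)^4},\qquad Q(\xi):=\tfrac32(1-\xi)^2(U^2-\lambda). \tag{2.3}$$
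For $p\le2$ we have $0\le\lambda\le k\le\sqrt\lambda\le1$.

**2.4 Lemma.** *Let $1\le p\le2$. Suppose that $u\in H$ satisfies $\operatorname{Re}u\ge|s|^{1/p}$ and $\xi\ne1$, and put $\theta:=\arg u$. Then:*

(i) *If $|\xi|<1$, then $Q(\xi)\neq0$, and $|\arg(1-\xi)|$ and $|\arg Q(\xi)|$ are at most $\pi/2-|\theta|$.*

(ii) $\tan^2\theta\,|W-p|^2\le4\operatorname{Re}W$.

(iii) $\operatorname{Re}(U/u)\ge0$.

*Proof.* We have $|\xi|\le\cos^p\theta\le\cos\theta$, so that $\arcsin|\xi|\le\pi/2-|\theta|$. Moreover $Q(\xi)=Q(0)(1+\mu_1\xi)(1-\mu_2\xi)$ with $Q(0)>0$ and
$$\mu_1=\frac{\sqrt\lambda+k}{p+1-\sqrt\lambda}\in[0,1],\qquad\mu_2=\frac{\sqrt\lambda-k}{p+1+\sqrt\lambda}\in[0,1].$$
The arguments of the two factors have opposite signs, and (i) follows.

Since $|W-p|=2p|\xi|/|1-\xi|$ and $\operatorname{Re}W=p(1-|\xi|^2)/|1-\xi|^2$, statement (ii) says that $|\xi|^2(1+p\tan^2\theta)\le1$. This follows from Bernoulli's inequality.

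Finally, with $W=a+ib$, (ii) gives $\operatorname{Re}(Ue^{-i\theta})/\cos\theta=1+a+b\tan\theta\ge1+a-2\sqrt a\ge0$. ∎

We use the following theorem of Ruscheweyh. It is the case $\alpha=-1$ of the convolution theorem for prestarlike functions of order $\alpha$, see [16], Theorems 2.1 and 2.4 in [17], and also [19].

**2.5 Theorem.** *Let $G_1,G_2,P$ be holomorphic in the unit disc. Suppose that $G_1,G_2$ are zero-free with $\operatorname{Re}(\zeta G_j'/G_j)>-2$, and that $\operatorname{Re}P>0$. If $G_1=\sum a_n\zeta^n$ and $PG_2=\sum b_n\zeta^n$, then*
$$\sum_{n\ge0}\binom{n+3}3^{-1}a_nb_n\zeta^n\ne0\qquad\text{for }|\zeta|<1.$$

## 3. Convolution on the half-plane

**3.1 Definition.** Let $\mathcal S$ be the set of zero-free holomorphic functions $A$ on $H$ for which $L:=-A'/A$ satisfies
$$\operatorname{Re}L\ge0\qquad\text{and}\qquad\limsup_{u\to+\infty}|uL(u)|\le4.$$
Let $\mathcal C$ be the set of all products $PB$, where $B\in\mathcal S$ and $P$ is holomorphic on $H$ with $\operatorname{Re}P>0$.

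By the Nevanlinna representation (see [1], Chapter 3), the two conditions on $L$ say that
$$L(u)=\int_{\mathbb R}\frac{d\mu(y)}{u-iy}\qquad\text{for a positive measure }\mu\text{ with }\mu(\mathbb R)\le4. \tag{3.2}$$
In particular, $\mathcal S$ is invariant under the translations $u\mapsto u+h$, $h\in H$. We write $\hat f$ for the Laplace transform of $f$, and put $\mathcal H:=L^2((0,\infty),x^{-3}dx)$.

**3.3 Proposition.** *Let $f,g\in\mathcal H$, and suppose that $fg$ does not vanish almost everywhere. If $\hat f\in\mathcal S$ and $\hat g\in\mathcal C$, then*
$$\Phi(h):=\int_0^\infty e^{-hx}f(x)g(x)x^{-3}dx\ne0\qquad\text{for all }h\in H.$$

*Proof.* Put $\zeta:=(u-1)/(u+1)$. For $A\in\mathcal S$ consider $G(\zeta):=(u+1)^4A(u)$. From $\zeta\,d/d\zeta=\frac12(u^2-1)\,d/du$ and (3.2) we get
$$2\Big(\frac{\zeta G'}G+2\Big)=(4-\mu(\mathbb R))\,u+\int\frac{1-iyu}{u-iy}\,d\mu(y).$$
The right side has positive real part. So $G$ satisfies the condition imposed on $G_1,G_2$ in Theorem 2.5.

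Let $w_n:=(n+3)!/n!$. The Laguerre functions $\ell_n(x):=x^3e^{-x}L_n^{(3)}(2x)$ are real and form an orthogonal basis of $\mathcal H$, with
$$\|\ell_n\|^2=w_n/16,\qquad \hat\ell_n(u)=w_n\zeta^n(u+1)^{-4}.$$
Write $(u+1)^4\hat f(u+h)=\sum a_n(h)\zeta^n$ and $(u+1)^4\hat g(u)=\sum b_n\zeta^n$. Parseval's identity gives
$$\sum\frac{|a_n(h)|^2}{w_n}\le16\|f\|^2,\qquad\sum\frac{|b_n|^2}{w_n}=16\|g\|^2,\qquad 16\,\Phi(h)=\sum\frac{a_n(h)b_n}{w_n}.$$
For $0<\rho<1$ the function $h\mapsto\sum a_n(h)b_n\rho^n/w_n$ is holomorphic on $H$, and it is zero-free by Theorem 2.5. As $\rho\to1$ it converges uniformly to $16\Phi$, by the Cauchy–Schwarz inequality. Since $\Phi\not\equiv0$, the claim follows from Hurwitz's theorem. ∎

## 4. The third derivative

The following argument is modelled on Kaplan's description of close-to-convex functions [12].

**4.1 Proposition.** *Let $1\le p\le2$, $s\in\mathbb C$ and $c>|s|^{1/p}$. Then $u\mapsto-X_{p,s}'''(u+c)$ belongs to $\mathcal C$.*

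*Proof.* Write $X=X_{p,s}$. By (2.3) and Lemma 2.4(i), $-X'''$ is zero-free on $\operatorname{Re}u\ge c$ and has a bounded continuous argument there. At $u=c+iy$, with $\theta:=\arg u$, the negative of this argument is
$$\Theta(y):=(p+3)\theta+4\arg(1-\xi)-\arg Q(\xi).$$
We compare it with
$$\Theta_0(y):=2(p+1)\theta+4\arg(1-\xi).$$
By (2.2), $\Theta_0$ is $-2$ times an argument of $-X'$. Its derivative is therefore $2\operatorname{Re}(U/u)$, which is nonnegative by Lemma 2.4(iii). Lemma 2.4(i) and $p\le2$ give
$$|\Theta-\Theta_0|\le(p-1)|\theta|+\Big(\frac\pi2-|\theta|\Big)\le\frac\pi2,\qquad|\Theta|\le(p+3)|\theta|+5\Big(\frac\pi2-|\theta|\Big)\le\frac{5\pi}2.$$
Hence the truncation $\Theta_1:=\max(-2\pi,\min(\Theta_0,2\pi))$ is continuous and nondecreasing, and still satisfies $|\Theta-\Theta_1|\le\pi/2$.

The measure $\mu:=d\Theta_1/\pi$ has mass at most 4. Therefore
$$B(u):=\exp\Big(-\int\log\frac{u-iy}{1-iy}\,d\mu(y)\Big)$$
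belongs to $\mathcal S$. After multiplying $B$ by a unimodular constant, it has a bounded argument with boundary values $-\Theta_1$.

The function $P(u):=-X'''(u+c)/B(u)$ then has a bounded harmonic argument with boundary values in $[-\pi/2,\pi/2]$. Thus either $\operatorname{Re}P>0$, or $P$ is a nonzero constant, which can be absorbed in $B$. ∎

## 5. The second derivative

**5.1 Proposition.** *Let $1\le p\le2$, and let $s\ne0$ satisfy $|\arg s|\ge p\pi/5$. Then $u\mapsto X_{p,s}''(u+c)$ belongs to $\mathcal S$ for every $c>|s|^{1/p}$.*

We start with some reductions. By scaling we may assume $|s|=1$. On $\operatorname{Re}u\ge1$ we then have $|\xi|\le1$ and $\xi\ne1$, and hence $\operatorname{Re}U\ge1$. By (2.2), $X''$ is zero-free there. The function $L=-X'''/X''$ is holomorphic on this closed half-plane, and $uL(u)\to p+2\le4$ as $u\to\infty$. By the minimum principle it is enough to show $\operatorname{Re}L\ge0$ on the line $\operatorname{Re}u=1$.

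Replacing $s$ by $\bar s$ if necessary, we may assume
$$u=1-iT,\qquad T=\tan\theta,\qquad0\le\theta<\pi/2.$$
Put $C:=\cos\theta=e^{-v}$ and $\beta:=\arg s+p\theta$, so that $\xi=C^pe^{i\beta}$. Then $W=a+ib$ with
$$a=\frac{p\sinh pv}{\cosh pv-\cos\beta},\qquad b=\frac{p\sin\beta}{\cosh pv-\cos\beta}. \tag{5.2}$$
Finally put
$$n:=1+a,\qquad m:=Tb,\qquad\delta:=n-m=\operatorname{Re}(e^{i\theta}U)/C.$$
By (2.2), the inequality $\operatorname{Re}L\ge0$ reads
$$\delta\,|U|^2\ge\lambda(n+m). \tag{5.3}$$

**5.4 Lemma.** *Each of the following conditions implies* (5.3):

(i) $\delta\ge1$.

(ii) $\delta\ge\lambda$ *and* $n\ge2$.

(iii) $m\ge0$ *and* $\delta\ge\lambda m$.

*Proof.* Inequality (5.3) is equivalent to $\delta(|U|^2+\lambda)\ge2\lambda n$. Since $|U|\ge n$ and $\lambda\le1$, this follows from (i), and also from (ii).

For (iii) we may assume $\delta\le1$. Lemma 2.4(ii) says that $T^2(p-a)^2+m^2\le4a$. Hence
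$$b^2\ge2bT(p-a)-T^2(p-a)^2\ge2m(p-a)+m^2-4a.$$
Adding $n^2$ gives $|U|^2\ge(2-\delta)^2+2km$. Using $\lambda\le1$, $\lambda\le k$ and $\delta(3-\delta)\ge2\lambda m$, we obtain
$$\delta(|U|^2-\lambda)\ge\delta(1-\delta)(3-\delta)+2km\delta\ge2\lambda m(1-\delta)+2\lambda m\delta=2\lambda m.$$
This is (5.3), because $n+m=\delta+2m$. ∎

*Proof of Proposition 5.1.* If $m\le0$, then (i) of Lemma 5.4 holds. So let $\theta>0$ and $\sin\beta>0$. Since $-\pi<\beta<2\pi$, this means $0<\beta<\pi$. Write $\beta=p\omega$. By the assumption on $\arg s$, either $\omega\ge\theta+\pi/5$ or $0<\omega\le\theta-\pi/5$.

**Case $\omega\ge\theta+\pi/5$.** We verify (iii), that is, $n\ge(1+\lambda)m$. By (5.2) this is the inequality
$$\cosh pv+p\sinh pv-\cos\beta\ge(1+\lambda)\,pT\sin\beta.$$
For $1\le p\le2$ we have $(1+\lambda)p\le p^2$. Comparing power series gives $\cosh pv+p\sinh pv-1\ge p^2(e^v-1)$, and $e^v-1=T\tan(\theta/2)$. It therefore suffices to prove
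$$\tan\frac\theta2+\cot\theta\;\frac{1-\cos\beta}{p^2}\ge\sin\beta. \tag{5.5}$$

For $0<y<\pi/2$ we have
$$\frac{\tan y}y\ge1+\frac{y^2}3+\frac{2y^4}{15}\ge1+\frac{2y-1}3+\frac{2(4y-3)}{15}\ge\frac{4y}3.$$
Thus $\tan(\beta/2)\ge\beta^2/3$, and so $(1-\cos\beta)/p^2\ge\frac13\omega^2\sin\beta$. Consequently (5.5) follows from $\tan(\theta/2)+\frac13\omega^2\cot\theta\ge1$, which is equivalent to
$$\omega^2\ge3-3\tan\Big(\frac\pi4-\frac\theta2\Big).$$
The right side is concave in $\theta$. Its tangent at $\theta=\pi/6$ bounds it by $2\theta+3-\sqrt3-\pi/3<2\theta+0.23$. On the other hand, $\omega^2\ge2\omega-1\ge2\theta+2\pi/5-1>2\theta+0.25$.

**Case $\omega\le\theta-\pi/5$ and $\theta\le\pi/3$.** The quotient $\sin(\theta-\pi/5)/\sin\theta$ increases with $\theta$ and is less than $1/2$ at $\theta=\pi/3$. Hence $\sin\beta\le p\sin\omega\le\frac p2\sin\theta$, and
$$T\sin\beta\le\frac{p\sin^2\theta}{2C}=p\sinh v\le\sinh pv.$$
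By (5.2) this means $m\le a$, so (i) holds.

**Case $\omega\le\theta-\pi/5$ and $\theta\ge\pi/3$.** We verify (ii). Put $r:=|\xi|=C^p$, so that $a=p(1-r^2)/|1-\xi|^2$.

If $\beta\le\theta$, then $\cos\beta\ge r$, and $a\ge p$. If $\beta>\theta$, then $k\theta>p\pi/5$. This forces $p>5/3$ and $\theta>2\pi/5$, whence $r<1/4$ and $a\ge p(1-r)/(1+r)>1$. In both cases $n\ge2$.

Next, $U=2p/(1-\xi)-k$, and $1/(1-\xi)$ lies on the circle with centre $1/(1-r^2)$ and radius $r/(1-r^2)$. Therefore
$$\delta\ge\frac{2p(1-C^k)}{1-C^{2p}}-k.$$
Since $k+\lambda=k(5+k)/3$, it remains to show that
$$2p(1-C^k)-\tfrac13k(5+k)(1-C^{2p})\ge0\qquad\text{for }0<C\le\tfrac12. \tag{5.6}$$
We may assume $k>0$. The derivative of the left side with respect to $C$ is $2pkC^{k-1}\big(\frac13(5+k)C^{p+1}-1\big)<0$. So it is enough to consider $C=1/2$.

Put $l:=\log2$ and $\gamma(y):=y/(1-e^{-y})$. Then (5.6) at $C=1/2$ reads $3\gamma(2pl)\ge(5+k)\gamma(kl)$. The function $\gamma$ is convex, with $\gamma(0)=1$, $\gamma(l)=2l$ and $\gamma(2l)=8l/3$. Hence
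$$\gamma(kl)\le1+(2l-1)k,\qquad3\gamma(2pl)\ge(8+4k)\,l.$$
Finally, $(5+k)(1+(2l-1)k)\le(8+4k)l$ on $[0,1]$. Indeed, the left side is convex in $k$, the right side is linear, and the inequality holds for $k=0$ and $k=1$. ∎

**5.7 Remark.** Some restriction on $\arg s$ is necessary. For $p=2$ and $s=1$ one finds $\operatorname{Re}L(1+iy)=-\frac38y^2+O(y^4)$ for small $y\neq0$.

## 6. Boundary points with small arguments

For $1\le q\le2$ there is a finite positive measure $\nu_q$ on $(0,\infty)$ such that
$$\frac q{u^q-1}=\frac1{u-1}-\int\frac{d\nu_q(r)}{u+r},\qquad u\in H\setminus\{1\}. \tag{6.1}$$
Indeed, $\nu_1=0$, and $\nu_2$ is the unit mass at $1$. For $1<q<2$, Cauchy's formula on the plane slit along the negative axis gives
$$d\nu_q(r)=\frac q\pi\,\frac{|\sin\pi q|\,r^q\,dr}{r^{2q}-2r^q\cos\pi q+1},$$
compare [11]. The coefficient of $(u-1)^2$ in (6.1) yields
$$\int\frac{d\nu_q(r)}{(1+r)^3}=\frac{q^2-1}{24}\le\frac18. \tag{6.2}$$

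**6.3 Proposition.** *Let $p,q\in[1,2]$. Suppose that $\sigma,\tau$ lie in the closed sector $\{\rho e^{i\psi}:\rho\ge0,\ |\psi|\le\pi/5\}$ and that $0.99\le|\sigma|+|\tau|<1$. Then $F(\sigma^p,\tau^q)\ne0$.*

*Proof.* By symmetry we may assume $|\sigma|\le|\tau|$, so that $|\sigma|<1/2$ and $|\tau|\ge0.495$. Put $X:=X_{p,\sigma^p}$.

Inverting the Laplace transform in (6.1) gives $q\,e_{q,1}(x)=e^x-\int e^{-rx}d\nu_q(r)$, first for $x>0$ and then for all $x\in H$. Since $e_{q,\tau^q}(x)=\tau^{1-q}e_{q,1}(\tau x)$, formula (2.1) becomes
$$q\,\tau^{q-1}F(\sigma^p,\tau^q)=X''(1-\tau)-\int X''(1+\tau r)\,d\nu_q(r). \tag{6.4}$$
We show that the first term on the right dominates.

The expansion of $X''$ in powers of $\sigma^p$ and $u^{-1}$ has positive coefficients. Together with (6.1) for the exponent $p$ and with $2^{p-1}\le p$, this gives, for $u\in H$ with $|u|>1/2$,
$$|X''(u)|\le X''_{p,2^{-p}}(|u|)\le\frac{2^p}{p}\Big(|u|-\frac12\Big)^{-3}\le2\Big(|u|-\frac12\Big)^{-3}.$$
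Furthermore, $|1+\tau r|\ge(1+|\tau|r)\cos(\pi/10)\ge\frac12+0.45(1+r)$. By (6.2), the integral in (6.4) therefore has modulus at most
$$\frac{2}{8\cdot0.45^3}<2.75.$$

Now let $u:=1-\tau$ and $\varepsilon:=|u-\sigma|$. Then
$$|u|^2\le1-2|\tau|\cos\frac\pi5+|\tau|^2\le\frac49,\qquad\varepsilon\le0.01+2\sin\frac\pi{10}<0.63.$$
The point $\sigma/u$ lies in the unit disc and not on the negative axis, and $\xi=(\sigma/u)^p$. Integration along the segment from $\sigma/u$ to $1$ gives $|1-\xi|\le p\varepsilon/|u|$. Since $|p+1+k\xi|\ge2$, we get from (2.2)
$$|X''(u)|=\frac{p\,|p+1+k\xi|}{|u|^{p+2}|1-\xi|^3}\ge\frac{2|u|^{1-p}}{p^2\varepsilon^3}\ge\frac{2\,(3/2)^{p-1}}{p^2\cdot0.63^3}\ge\frac{3}{4\cdot0.63^3}>2.99.$$
Hence (6.4) does not vanish. ∎

## 7. Complex ellipsoids in dimension 2

**7.1 Theorem.** *For all $p,q\in[1,2]$ the Bergman kernel of $E_{p,q}$ has no zeros in $E_{p,q}\times E_{p,q}$.*

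*Proof.* Let $(s,t)\in\Omega$, and suppose first that $s\ne0$ and $|\arg s|\ge p\pi/5$. Choose $c>|s|^{1/p}$ and $d>|t|^{1/q}$ with $c+d<1$, and put
$$f(x):=x^2e^{-cx}e_{p,s}(x),\qquad g(x):=x^3e^{-dx}e_{q,t}(x).$$
Both functions lie in $\mathcal H$, and $fg\ne0$ for small $x$. Their Laplace transforms are $X_{p,s}''(u+c)$ and $-X_{q,t}'''(u+d)$. These belong to $\mathcal S$ and $\mathcal C$ respectively, by Propositions 5.1 and 4.1. By (2.1) and Proposition 3.3,
$$F(s,t)=\Phi(1-c-d)\ne0.$$
In the same way, $F(s,t)\ne0$ if $t\ne0$ and $|\arg t|\ge q\pi/5$.

At every remaining point of $\Omega$, both $s^{1/p}$ and $t^{1/q}$ lie in the sector of Proposition 6.3. So all zeros of $F$ in $\Omega$ satisfy $|s|^{1/p}+|t|^{1/q}\le0.99$, and the zero set is a compact subset of $\Omega$. By Hartogs' theorem it is empty. ∎

In the opposite direction it is enough to look at a coordinate axis. For $\min(p,q)=2$ the following statement is contained in [7].

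**7.2 Proposition.** *If $p,q\ge2$ and $(p,q)\ne(2,2)$, then $F(s,0)=0$ for some $s\in(-1,0)$.*

*Proof.* For $h>1$ put $M_\alpha(h):=\int_0^\infty e^{-hx}x^\alpha e_{p,-1}(x)\,dx$. A change of variables in (2.1) gives
$$\Gamma(q)\,F(-h^{-p},0)=h^{p+q+1}M_{q+1}(h).$$
Suppose that there is no such zero. Since $F(0,0)>0$, we then have $M_{q+1}>0$ on $(1,\infty)$. By (2.3),
$$\lim_{h\downarrow1}M_3(h)=-X_{p,-1}'''(1)=\frac{p\,(4-p^2)}8.$$
For $q=2$ we have $p>2$, so this limit is negative, a contradiction. For $q>2$, Fubini's theorem gives
$$M_3(h)=\frac1{\Gamma(q-2)}\int_h^\infty(y-h)^{q-3}M_{q+1}(y)\,dy.$$
By Fatou's lemma the limit is then strictly positive, which contradicts $p\ge2$. ∎

Taking $p=q=2/r$ in the last two statements, we obtain:

**7.3 Corollary.** *Let $0<r\le2$. The domain $\{z\in\mathbb C^2:|z_1|^r+|z_2|^r<1\}$ is a Lu Qi-Keng domain if and only if $r\ge1$.*
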